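\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bZ{\mathbf{Z}}
\def\bB{\mathbf{B}}
\def\cX{\mathcal{X}}
\def\cV{\mathcal{V}}
\def\cT{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textit{\underline{#1}}.}

\title[Exact simulation of fractional integrals]{Exact simulation of integrals and differential equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Discretizations of integrals driven by fractional Brownian motion converge slowly. We show that, for the purpose of simulation, the error can be removed altogether. Let $X$ be a smooth function of finitely many values of the solution of a multidimensional equation driven by a fractional Brownian motion of index $H>\frac13$, and assume that $X$ is nondegenerate in the sense of Malliavin. For every $r$ we construct an algorithm whose output has exactly the law of $X$ and whose running time has a finite moment of order $r$. Examples include integrals $\int G(B)\,dB$, L\'evy areas, truncated signatures, and equations satisfying H\"ormander's condition. For $H=\frac12$ we obtain the exact simulation of multidimensional hypoelliptic diffusions in finite expected time.
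\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mandelbrot and Van Ness \cite{MVN}, fractional Brownian motion has been the standard model for a noise with memory. Being Gaussian, it can be sampled without error at finitely many times. The quantities built from it, such as stochastic integrals and solutions of differential equations, depend on the whole path and rarely have an explicit law. They are therefore simulated by discretization, and much effort has gone into understanding the resulting error.

\medskip

For Riemann sums with step $1/n$, this error was described by Garino, Nourdin and Vallois \cite{GNV}, who extended a theorem of Rootz\'en \cite{Roo} to Hurst indices $H>\frac12$. Its leading term has order $n^{1-2H}$. The remainder has a mixed Gaussian limit at scale $n^{1/2-2H}$ if $H<\frac34$, and a limit of Rosenblatt type at scale $n^{-1}$ if $H>\frac34$. Similar results hold for Euler schemes \cite{HLN}. A better use of the same data does not remove the error: no function of the values on the grid approximates the L\'evy area at a rate better than $n^{1/2-2H}$, see \cite{CC} for $H=\frac12$ and \cite{NS} for $H>\frac12$. Lower bounds for scalar equations are given in \cite{Neu}.

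\medskip

A simulation, however, only has to produce a random variable with the right law. Davie \cite{Dav} used this freedom to improve rates in the Brownian case. The strongest possible goal is \emph{exact simulation}, with no error at all. For Brownian motion it was achieved by Gaines and Lyons \cite{GL} for the planar L\'evy area, and by Beskos and Roberts \cite{BR} for a class of scalar diffusions. The latter method needs a reduction to additive noise and gradient drift. Blanchet and Zhang \cite{BZ} gave the first exact algorithm for general multidimensional elliptic diffusions. It stops almost surely, but its expected running time is infinite. For $H\neq\frac12$, the Markov property and It\^o calculus are not available. Chen, Dong and Ni \cite{CDN} simulate equations with $H>\frac12$ up to a guaranteed tolerance, but to our knowledge no exact algorithm was known, even for the fractional L\'evy area.

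\medskip

This paper gives an exact algorithm with finite expected running time for all $H>\frac13$. It rests on two ideas.
\begin{itemize}
\item \textit{\underline{Step 1}: turning the error into a weight}. The effect of the fine scales of the noise is cancelled by a small shift of finitely many coarse variables. A computed value then becomes the exact value for a slightly different path. The price is a Jacobian, which serves as an acceptance probability.
\item \textit{\underline{Step 2}: averaging the weight}. The weight depends on the whole path, so computing it would bring back the slow rates above. But only its conditional mean matters. As in \cite{GNV}, the fluctuations come from many small, centered, local contributions. We use this to estimate the mean without bias from paths that contain only a bounded number of fine wavelets, placed at random.
\end{itemize}

\medskip

Our setting is the following.

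{\bf (i)} $B$ is a $d$-dimensional fractional Brownian motion on $[0,1]$ of index $H\in(\frac13,1)$.

{\bf (ii)} $Y$ is the solution in $\R^{d'}$ of
\begin{equation}\label{sde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=y_0,
\end{equation}
in the sense of geometric rough paths. This is the Young solution if $H>\frac12$ and the Stratonovich solution if $H=\frac12$. The vector fields are either all in $\mathcal C_b^\infty$ (bounded, with bounded derivatives) or all affine.

{\bf (iii)} The variable to be simulated is
\[
X=\varphi(Y_{\tau_1},\ldots,Y_{\tau_q})\in\R^m,
\]
where $\tau_1,\ldots,\tau_q\in(0,1]$, and $\varphi$ is smooth with derivatives of polynomial growth.

{\bf (iv)} $\Gamma$ is the Malliavin matrix of $X$. As usual, $X$ is called \emph{nondegenerate} if $\E[(\det\Gamma)^{-s}]<\infty$ for all $s>0$.

\begin{definition}\label{defalgo}
An \emph{algorithm} is a finite program operating on real numbers. The following have unit cost: arithmetic operations, comparisons, integer parts, elementary functions, drawing a uniform random number, and evaluating $V_i$ or $\varphi$ at a point. The inputs are $H$, $y_0$ and the $\tau_i$. All constants in the program are rational.
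\end{definition}

This is the usual model for random variate generation \cite{Dev}. The last requirement prevents one from hiding a table of the density of $X$ in the digits of a real constant.

\begin{theorem}[Exact simulation]\label{main}
Let $H\in(\frac13,1)$ and $r\geq1$, and assume that $X$ is nondegenerate. There is an algorithm whose output has exactly the law of $X$ and whose running time $T$ satisfies
\[
\E[T^r]<\infty .
\]
The program depends on $(V_i)$, $\varphi$ and $y_0$ only through upper bounds for $|y_0|$ and for the size and growth of finitely many derivatives. If one only assumes $\det\Gamma>0$ a.s., the same program is still exact and stops almost surely.
\end{theorem}

In particular, the algorithm needs no estimate on $\Gamma$ or on the density of $X$. Markov's inequality and averaging of independent copies give the following consequences.

\begin{corollary}\label{cormc}
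Assume that $X$ is nondegenerate.
\begin{enumerate}
\item For every $r$, one can generate with $n$ operations a variable whose law is within $O(n^{-r})$ of that of $X$ in total variation.
\item For every measurable $f$ with $\E[f(X)^2]<\infty$ that can be evaluated at unit cost, $\E[f(X)]$ can be estimated without bias, with standard deviation $\varepsilon$, at expected cost $O(\varepsilon^{-2})$.
\end{enumerate}
\end{corollary}

For comparison, the multilevel bounds of \cite{BFRS} concern Lipschitz functionals and have an exponent larger than $2$ when $H<\frac12$.

\medskip

Several ingredients come from earlier work. Sampling the last scale at which a bound fails, with the help of exponential tilting, is taken from Blanchet, Chen and Dong \cite{BCD}. Comparing a uniform variable with a number known through approximations is the series method of \cite{Dev}. The expansion in Step 2 is a partial resummation of the anchored decomposition used in infinite-dimensional integration \cite{KSWW}. Its use here is also related to the debiasing of \cite{RG}, the antithetic paths of \cite{GS} and the random grids of \cite{AB}. An unbiased estimator of a positive number cannot in general be turned into a nonnegative one \cite{JT}, and Proposition \ref{coin} deals with this difficulty.

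\medskip

Theorem \ref{main} has two limitations. Our constants are very large, so the algorithm is not meant to be run as it stands. Moreover, we do not treat $\frac14<H\leq\frac13$, although \eqref{sde} makes sense there. The assumption $H>\frac13$ is used in Lemmas \ref{rough} and \ref{sampler}.

\medskip

Section 2 collects facts on rough paths and sets up a series expansion of $B$. Section 3 gives examples. Theorem \ref{main} is proved in Section 4.

\section{Preliminaries}

\subsection{Notation}
We fix rational numbers
\[
\tfrac13<\gamma<\beta<H\wedge\tfrac12,\qquad \kappa=\beta-\gamma,\qquad \tfrac1\gamma<p<3,
\]
and put $\cT=\{0,\tau_1,\ldots,\tau_q,1\}$. The letter $C$ denotes a positive integer that may change from line to line. It depends only on $H$, $r$, the dimensions, and the bounds mentioned in Theorem \ref{main}. Such constants may therefore appear in the program.

\subsection{Reminders on rough paths}
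Our reference is \cite{FV}. For a geometric rough path $\bZ=(Z,\mathbb Z)$, put $\|\bZ_{s,t}\|=|Z_t-Z_s|+|\mathbb Z_{s,t}|^{1/2}$. We denote by $\rho$ the inhomogeneous $\gamma$-H\"older distance. We shall use the truncated variation
\begin{equation}\label{defV}
\cV(\bZ)=\sup_{(t_i)}\sum_i 1\wedge\|\bZ_{t_i,t_{i+1}}\|^p,
\end{equation}
where the supremum is over partitions. Cut the time interval greedily into pieces on which the $p$-variation equals $1$, the last piece being possibly smaller. The number of pieces lies between $\cV(\bZ)/2$ and $\cV(\bZ)+1$.

For the canonical lift $\bB$ of $B$, Cass, Litterer and Lyons \cite{CLL} proved that this number has a Weibull tail of shape larger than $1$. Hence
\begin{equation}\label{cll}
\E[\exp(s\cV(\bB))]<\infty\quad\text{for all }s>0.
\end{equation}

In the next statement, coordinate $0$ of a path in $\R^{1+d}$ drives $V_0$.

\begin{proposition}\label{flow}
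Let the $V_i$ be in $\mathcal C_b^\infty$. On a subinterval of $[0,1]$, consider a geometric $\gamma$-H\"older rough path $\bZ$ and a fixed number of Lipschitz paths $h_0,\ldots,h_k$ in $\R^{1+d}$. Assume that $\cV(\bZ)$ and the total variations of the $h_i$ are at most $D$, where $D\geq1$. For $\sigma\in[-1,1]^k$, let $\Phi(y,\sigma)$ be the final value of the solution started at $y$ and driven by the translate of $\bZ$ by $h_0+\sum_i\sigma_ih_i$.

Then $\Phi(y,\sigma)-y$ and its derivatives up to any fixed order are bounded by $\exp(CD)$. They are also $\exp(CD)$-Lipschitz in such pairs $(\bZ,h_0)$, for $\rho$ and the total variation distance.
\end{proposition}

\begin{proof}
Cut the interval into $CD$ pieces on which all variations are at most $1$. On each piece, adjoin $\sigma$ to the state and the $h_i$ to the driver. The standard estimates for rough flows \cite[Chapters 10 and 11]{FV} then give bounds $C$. The chain rule concludes.
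\end{proof}

Finally, the derivative of $X$ in a smooth direction $f$ is $\int_0^1D_tX\,df(t)$, where
\[
D_tX=\sum_{i:\tau_i\geq t}\partial_i\varphi\;\mathcal J_{\tau_i}\mathcal J_t^{-1}(V_1,\ldots,V_d)(Y_t)
\]
and $\mathcal J$ is the Jacobian of the flow. Let $\|DX\|_\gamma$ be the largest $\gamma$-H\"older norm of $DX$ between consecutive points of $\cT$, supremum norm included. As a consequence of \eqref{cll}, it has moments of all orders \cite{CLL}.

\subsection{A redundant wavelet expansion}
Let $\psi_0$ be Meyer's wavelet. Its Fourier transform is smooth, compactly supported away from $0$, and given by elementary formulas. Define a real Schwartz function $\Psi$ by $\widehat\Psi(\omega)=c_H|\omega|^{-H-1/2}\widehat\psi_0(\omega)$, where $c_H^2=\sin(\pi H)\int_0^\infty t^{2H}\exp(-t)\,dt$.

For $\lambda=(i,a,k)\in\{1,\ldots,d\}\times\Z^2$, let $f_\lambda:[0,1]\to\R^d$ have $i$-th coordinate
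\[
2^{-aH}\big(\Psi(2^at-k)-\Psi(-k)\big)
\]
and all other coordinates zero. By Parseval's identity, the series of the $f_\lambda$ with independent standard normal coefficients is a fractional Brownian motion; compare \cite{MST}.

We split each coefficient into one large part and many tiny parts. Only the tiny parts will be shifted. A \emph{site} is a pair $j=(\lambda,c)$, with $c\geq0$ an integer.
\begin{itemize}
\item The site is \emph{main} if $c=0$, $a\geq1$ and $-2^a\leq k\leq2^{a+1}$. Its level is $l(j)=a$ and its center is $t_j=k2^{-a}$.
\item The other sites are \emph{minor}. Their level is $l(j)=3g$, where $g\geq1$ is the least integer with $\max(|a|,2^a,|k|,c)\leq2^g$. The minor sites with $c\geq1$ are called \emph{spare}.
\end{itemize}
Put $e_j=b_jf_\lambda$, where $b_j=2^{-7g}$ for a spare site, and $b_{(\lambda,0)}\in[\frac12,1]$ is determined by $\sum_cb_{(\lambda,c)}^2=1$. There are at most $C2^l$ sites of level $l$. The rapid decay of $\Psi'$ and the choice of $b_j$ give
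\begin{equation}\label{minor}
\|e_j\|_{\rm Lip}\leq C2^{-2l(j)}\quad\text{for every minor site }j.
\end{equation}
We order the sites by level, then by the coordinate $i$, then lexicographically. A \emph{block} is the set of main sites with a given level and a given coordinate.

Let $R_j,\Theta_j$ be independent, with $\P(R_j>t)=\exp(-t^2/2)$ and $\Theta_j$ uniform on $\R/2\pi\Z$. The variables $\xi_j=R_j\cos\Theta_j$ and $R_j\sin\Theta_j$ are independent and standard normal. We realize $B$ as
\[
B=\sum_j\xi_je_j .
\]
Since the coordinates are independent, the L\'evy area of a partial sum is the conditional expectation of the L\'evy area of $B$ given the coefficients used. By martingale convergence, any rough path limit of the partial sums is a.s.\ equal to $\bB$.

\section{Examples}

In this section, ``can be simulated exactly'' means that the conclusion of Theorem \ref{main} holds for every $r$. The index $H\in(\frac13,1)$ is arbitrary.

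\subsection{Hypoelliptic equations}
H\"ormander's condition at $y_0$ requires $\R^{d'}$ to be spanned by the values at $y_0$ of $V_1,\ldots,V_d$ and of their iterated brackets with $V_0,\ldots,V_d$. For vector fields in $\mathcal C_b^\infty$, it implies that $Y_1$ is nondegenerate. This is proved in \cite{BH} for $H>\frac12$, in \cite[Section 2.3]{Nua} for $H=\frac12$, and in \cite{CHLT} for $H<\frac12$.

\begin{corollary}\label{horm}
If the $V_i$ are in $\mathcal C_b^\infty$ and satisfy H\"ormander's condition at $y_0$, then $Y_1$ can be simulated exactly.
\end{corollary}

For $H=\frac12$ and smooth coefficients, this improves on \cite{BZ} in two ways: ellipticity is not needed, and the expected running time is finite.

\subsection{Integrals of functions of $B$}
The basic example of \cite{GNV} is $\mathcal I=\sum_i\int_0^1G_i(B_t)\,dB^i_t$. Take $G_i\in\mathcal C_b^\infty$ and put $G_{ik}=\partial_iG_k-\partial_kG_i$. If all the $G_{ik}$ vanish identically, then $\mathcal I$ is a function of $B_1$.

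\begin{corollary}
If some $G_{ik}$, or one of its derivatives, is nonzero at the origin, then $(B_1,\mathcal I)$ can be simulated exactly.
\end{corollary}

\begin{proof}
The pair is $Y_1$ for the vector fields $V_0=0$ and $V_i=\partial_i+G_i\partial_{d+1}$. Their iterated brackets are the fields $(\partial^bG_{ik})\partial_{d+1}$, so Corollary \ref{horm} applies.
\end{proof}

\subsection{L\'evy areas and signatures}
The iterated integrals of $B$ up to a given order solve an affine equation. The coordinates of their logarithm in the free nilpotent Lie algebra are polynomials in them, and form a nondegenerate vector \cite{BFO}. The exponential map is polynomial as well.

\begin{corollary}
For all $d$ and $k$, the family of all iterated integrals of $B$ over $[0,1]$ of order at most $k$ can be simulated exactly. This includes the joint law of $B_1$ and all its L\'evy areas.
\end{corollary}

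Even for Brownian motion, the methods in use for $d\geq3$ are approximate; see \cite{FH} and the references there.

\section{Proof of the main theorem}

Throughout this section, $C_0\geq2$ is the absolute constant introduced before Lemma \ref{tilt}. We may assume that $r$ is an integer. We fix integers $K$ and $M$, and a number $\eta$, such that
\begin{equation}\label{param}
K>\frac{4rC_0}{\kappa},\qquad \eta=\frac{\kappa}{32rK},\qquad M>\frac{2r(C_0+1)}{\eta}.
\end{equation}

\subsection{Miscellaneous}
An algorithm sees finitely many coefficients, so it needs guarantees about the others. We begin with the radii.

\begin{lemma}\label{radii}
There is a function $A\geq1$ of $(R_j)$, with exponential moments of all orders, such that $R_j\leq A\,l(j)$ for all $j$. One can generate $A$ at a cost with moments of all orders, and then any prescribed $R_j$, with the correct joint law, at a cost polynomial in $l(j)$.
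\end{lemma}

\begin{proof}
Put $a_l=1-2^{-l^2-1}$. Choose $\bar R_l$ so that all radii of level $l$ are at most $\bar R_l$ with probability $a_{l-1}/a_l$. This number is explicit, and $\bar R_l\leq Cl$.

Let $N_0$ be the last level at which some radius exceeds $\bar R_l$, or $0$ if there is none. Then $\P(N_0\leq l)=a_l$, so $N_0$ can be drawn directly. Given $N_0$, the levels are independent. Those below $N_0$ are unconditioned. In level $N_0$, the position of the first exceedance is a truncated geometric variable. Above $N_0$, the radii are independent and truncated at $\bar R_l$.

Draw the levels up to $N_0$ and put $A=C\vee\max_{l(j)\leq N_0}R_j/l(j)$. A union bound shows that $\sup_jR_j/l(j)$ has a Gaussian tail.
\end{proof}

Until Section \ref{secproof} we condition on all the radii. The $\xi_j$ are then independent and symmetric. A \emph{configuration} is a sequence $x=(x_j)$ with $|x_j|\leq A\,l(j)$. We denote by $x^{[l]}$ the configuration obtained by setting the levels above $l$ to zero. We write $\bZ^l(x)$ for the lift of the sum of $x_je_j$ over the main sites of level at most $l$, and $h(x)$ for the sum over all minor sites. By \eqref{minor},
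\begin{equation}\label{htail}
\|h(x)-h(x^{[l]})\|_{\rm Lip}\leq CA2^{-l/2},\qquad l\geq0.
\end{equation}

Bounds on the coefficients do not control L\'evy areas, so we add tests. A \emph{test} of level $l$ consists of a block of level $l$, with coordinate $i$, a coordinate $i'\neq i$, and two points $s<t$ of $2^{-l}\Z\cap[0,1]$. Let $Z$ be the $i'$-th coordinate of the sum of $x_je_j$ over the earlier blocks. For $j$ in the block, let $\mu_j$ be an approximation within $2^{-4l}$ of $\int_s^t(Z_v-Z_s)\,de^i_j(v)$, computed from the earlier blocks by a fixed procedure. The score of the test is
\[
\Big|\sum_jy_j\Big|,\qquad\text{where}\quad y_j=\frac{\mu_jx_j}{A\,l\,|\mu|}.
\]
Here $|\mu|$ is the Euclidean norm and $0/0=0$. Note that $\sum_jy_j^2\leq1$.

Let $Q_l(x)$ be the largest score at level $l$, with $Q_l=0$ if $d=1$. It involves only main sites. There are at most $C4^l$ tests of level $l$. All the operations needed to draw and test the levels up to $l$, including those of the next lemma, cost at most $C(A2^l)^{C_0}$ for an absolute constant $C_0$.

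\begin{lemma}\label{tilt}
Fix the levels below $l$ and an initial segment of the sites of level $l$. Set the coefficients after this segment to zero. One can draw the angles of the segment from a law with respect to which the uniform law has a computable density $\varrho$, with
\[
\varrho\leq2,\qquad\text{and}\qquad\varrho\leq\delta_l:=C4^l\exp(-l^2/8)\quad\text{on }\{Q_l>l/2\}.
\]
In particular, for uniform angles, $Q_l>l/2$ has conditional probability at most $\delta_l$.
\end{lemma}

\begin{proof}
Draw uniform angles. With probability $\frac12$, keep them. Otherwise, choose a test and a sign $\pm$ uniformly. Redraw the signs of the coefficients in the block of this test, independently, so as to obtain the density
\[
\prod_j\frac{\exp(\pm ly_j/2)}{\cosh(ly_j/2)}\geq\exp\Big(\pm\frac l2\sum_jy_j-\frac{l^2}8\Big).
\]
A sign is changed by adding $\pi$ to the angle. On $\{Q_l>l/2\}$, one of these densities is at least $\exp(l^2/8)$.
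\end{proof}

Fix $l_*\geq7\vee2\sqrt K$ such that $\sum_{l>l_*}\delta_l\leq\frac12$ and $\delta_l\leq\exp(-l^2/16)$ for $l>l_*$.

\begin{lemma}\label{rough}
If $Q_l(x)\leq2l$ for all $l>N$, then $\bZ^l(x)$ converges to a rough path $\bZ(x)$, and
\[
\rho(\bZ^l(x),\bZ(x))\leq CA^22^{-\kappa l},\qquad l\geq N.
\]
\end{lemma}

\begin{proof}
Let $W$ be the contribution of a block of level $l>N$, and let $Z$ be a coordinate of the sum of the earlier blocks. Put $u=2^l|t-s|$. Since $\Psi$ is a Schwartz function and $\beta<H$,
\begin{equation}\label{incr}
|W_t-W_s|\leq CA2^{-\beta l}(u\wedge1),\qquad|Z_t-Z_s|\leq CA2^{-\beta l}(u\wedge u^\beta).
\end{equation}
We claim that, when $Z$ and $W$ belong to different coordinates,
\begin{equation}\label{area}
\Big|\int_s^t(Z_v-Z_s)\,dW_v\Big|\leq CA^22^{-2\beta l}u^{2\gamma}=CA^22^{-2\kappa l}|t-s|^{2\gamma}.
\end{equation}
For $u\leq1$ this follows from \eqref{incr}. For $s,t\in2^{-l}\Z$, an integration by parts bounds $|\int_s^t(Z_v-Z_s)\,de_j(v)|$ by
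\[
CA2^{-(H+\beta)l}\Big(u^\beta|\Psi(2^lt-k)|+\int_{2^ls}^{2^lt}|\Psi(v-k)|\,dv\Big).
\]
Summing the squares over $k$ gives $|\mu|\leq CA2^{-(H+\beta)l}u^{1/2}$. The test gives $|\sum_j\mu_jx_j|\leq2Al^2|\mu|$, and the errors $2^{-4l}$ in the $\mu_j$ contribute at most $CAl2^{-3l}$. This proves \eqref{area} on the grid. For general $s,t$, cut $[s,t]$ at its first and last grid points, and use Chen's relation and \eqref{incr}.

The other entries of the second level are determined by these integrals and by products of increments. So adding the block moves the lift by at most $CA^22^{-\kappa l}$ for $\rho$. It remains to sum over the blocks.
\end{proof}

We now compute a bound for the flow. Given $N\geq l_*$, put $N_1=\lceil C(N+\log_2A)\rceil$ with $C$ large. Suppose that the main coefficients up to level $N_1$ have been drawn, and that $Q_l\leq l$ for $N<l\leq N_1$. Let $\cX$ be the set of configurations with these main coefficients and with $Q_l\leq2l$ for all $l>N$. The minor coefficients are free.

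Let $\widetilde\cV\geq0$ be an approximation within $1$ of the supremum \eqref{defV} for $\bZ^{N_1}$, restricted to partitions contained in $2^{-N_1}\Z$. Dynamic programming computes it at cost $2^{CN_1}$. Put
\[
\Lambda=2^{N_1}\exp(\widetilde\cV+A).
\]
This number depends only on $N$, the radii and the main angles.

\begin{lemma}\label{size}
For $x\in\cX$, we have $C^{-1}(\widetilde\cV+1)\leq\cV(\bZ(x))+1\leq C(\widetilde\cV+1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{rough} and the choice of $N_1$, $\rho(\bZ^{N_1},\bZ(x))\leq1$. Since $\gamma p>1$, the values of $\cV+1$ for these two paths are comparable.

Next, $\|\bZ^{N_1}_{s,t}\|\leq CA2^N|t-s|^\gamma$. Round the points of a partition down to the grid. The intervals that collapse, and the rounding errors of the at most $2^{N_1}$ others, contribute at most $C(A2^N)^p2^{-N_1(\gamma p-1)}\leq1$. Hence $\cV(\bZ^{N_1})\leq C(\widetilde\cV+1)$. The reverse bound is clear.
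\end{proof}

For $x\in\cX$, let $F(x)$ be the value of $\varphi(Y_{\tau_1},\ldots,Y_{\tau_q})$ when \eqref{sde} is driven by the translate of $\bZ(x)$ by $h(x)$. Proposition \ref{flow} applies with $D=C\log\Lambda$, and gives bounds $\Lambda^C$.

This also holds for affine vector fields. Indeed, $1+|Y|$ then grows by a bounded factor on each piece of unit variation \cite[Section 10.7]{FV}, so $|Y|\leq\Lambda^C$. Divide the state by this bound, and cut off the vector fields outside the ball of radius $2$. The new vector fields are bounded in $\mathcal C_b^\infty$ uniformly in $\Lambda$, and the bounds on $\varphi$ change by a factor $\Lambda^C$. We may thus assume from now on that $V_i\in\mathcal C_b^\infty$.

\begin{lemma}\label{ode}
Fix $\eta'>0$. Let $x\in\cX$ vanish above level $l_0$, except at $K$ sites or fewer, of levels at most $l_1\geq l_0$. Then $F(x)$ can be computed within $\delta\in(0,1)$ at cost $\Lambda^C4^{l_0}(2^{l_1}/\delta)^{\eta'}$, where $C$ also depends on $\eta'$.
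\end{lemma}

\begin{proof}
For any $\eta''>0$, one can compute $\Psi'(t)$ within $\delta$ at cost $C\delta^{-\eta''}$. Return $0$ if $|t|>C\delta^{-\eta''/2}$, and otherwise apply a quadrature rule of high order to the Fourier integral.

The driver is smooth, so \eqref{sde} is an ordinary differential equation. Let $\varsigma(t)$ be the minimum of $2^{-l_0}$ and of the numbers $2^{-a}+|t-k2^{-a}|$ attached to the exceptional sites. This function is $1$-Lipschitz, and $\int_0^1dt/\varsigma(t)\leq2^{l_0}+Cl_1$. For $b\geq1$, the $b$-th derivative of the driver is at most $C_bA\varsigma(t)^{-b}$.

Use an explicit Runge--Kutta method of order $b$, with steps $\Delta\varsigma(t)$ and with $\cT$ included in the grid. There are at most $C\Delta^{-1}(2^{l_0}+l_1)$ steps. Each evaluates $C2^{l_0}$ wavelets and has local error at most $\Lambda^C\Delta^{b+1}$. By Proposition \ref{flow}, local errors are amplified by at most $\Lambda^C$. The total error is thus at most $\Lambda^C2^{l_1}\Delta^b$. Take $b$ large and $\eta''$ small.
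\end{proof}

\subsection{Sparse perturbations of the path}
A wavelet of level $l$ has size about $2^{-Hl}$, and there are about $2^l$ of them. For $H\leq\frac12$ the squares of these sizes are not summable. We gain a further factor because a wavelet is nearly a loop in a single coordinate: it has no effect unless the rest of the driver moves at the same time.

For a main site $j$, put $\ell_j=2^{-(1-\kappa)l(j)}$ and $I_j=[t_j-\ell_j,t_j+\ell_j]$. Let $S$ be a finite set of sites. A main site $j\in S$ is a \emph{leaf} if $I_j$ meets neither $\cT$ nor the interval of any later main site of $S$. The intervals of the leaves are pairwise disjoint. The \emph{parent} of a leaf $j$ is the last main site of $S$, before $j$, whose interval meets $I_j$, if there is one. Define $g_j\in[2^{-l(j)},1]$ by
\[
g_j=\begin{cases}1\wedge\ell_j2^{l(j')}&\text{if $j$ is a leaf with parent $j'$},\\ \ell_j2^{(1-\beta)l(j)}&\text{if $j$ is a leaf without parent},\\ 1&\text{otherwise.}\end{cases}
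\]
Put $\varpi_j=2^{-\beta l(j)}$ for main sites and $\varpi_j=2^{-l(j)}$ for minor sites. For a multi-index $b=(b_j)_{j\in S}$, let
\[
\omega_S(b)=\prod_{j:\,b_j\geq1}g_j\varpi_j^{b_j},\qquad \mathcal W(S)=\omega_S(2,\ldots,2).
\]
Since $g_j\leq1$,
\begin{equation}\label{subm}
\omega_S(b)\,\omega_S(b')\leq\omega_S(b+b').
\end{equation}

Suppose that all the angles up to a level $n\geq N_1$ have been drawn, and that $Q_l\leq l$ for $N<l\leq n$. We then denote by $\cX_n$ the set of $x\in\cX$ with $x^{[n]}=\xi^{[n]}$, and by $\E_n$ the expectation over the remaining angles. If $x$ vanishes from the first site of $S$ onward, the \emph{cube over $(x,S)$} is the set of configurations obtained from $x$ by putting $x_j=s_jA\,l(j)$ for $j\in S$, with $s\in[-1,1]^S$.

\begin{definition}\label{defreg}
A function $G$ on $\cX_n$ is \emph{$L$-regular} if it has the following properties.
\begin{itemize}
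\item[(R1)] $|G|\leq L$, and $|G(x)-G(x')|\leq L2^{-\kappa l}$ whenever $x$ and $x'$ agree up to a level $l\geq n$.
\item[(R2)] Let $S$ consist of at most $K$ sites, of levels above $n$. On any cube over $(x,S)$ contained in $\cX_n$, the function $G$ is smooth, and $|\partial_s^bG|\leq L\,\omega_S(b)$ for $|b|\leq2K$.
\item[(R3)] For $x\in\cX_n$ as in Lemma \ref{ode}, with $l_0\geq n$, one can compute $G(x)$ within $\delta$ at cost $L2^{C_0l_0}(2^{l_1}/\delta)^\eta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{Freg}
The function $F$ is $\Lambda^C$-regular on $\cX_n$. So are its derivatives, up to any fixed order, with respect to spare coordinates of level at most $n$. The constant does not depend on $n$ or on the values drawn.
\end{proposition}

\begin{proof}
Property (R1) follows from Proposition \ref{flow}, Lemmas \ref{rough} and \ref{size}, and \eqref{htail}. Property (R3) follows from Lemma \ref{ode}, derivatives being computed by difference quotients. We prove (R2).

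For $j\in S$, we can write
\[
A\,l(j)\,e_j=\varpi_j(u_j+g_j\bar u_j),\qquad\|\bar u_j\|_{\rm Lip}\leq CA.
\]
For a minor site, take $u_j=0$ and use \eqref{minor}. For a main site, $u_j$ is obtained by cutting off $\Psi(2^{l(j)}t-k)$ smoothly outside $I_j$. It has total variation at most $CA$ and Lipschitz constant at most $CA2^{l(j)}$. The bound on $\bar u_j$ holds because the discarded tail decays faster than any power of $2^{-l(j)}$.

Consider the driver of $x$, translated by $\sum_{j\in S}(\sigma_ju_j+\bar\sigma_j\bar u_j)$ with $|\sigma_j|,|\bar\sigma_j|\leq1$. We treat the spare directions to be differentiated as additional paths $\bar u$. The cube corresponds to $\sigma_j=\varpi_js_j$ and $\bar\sigma_j=g_j\varpi_js_j$. It is therefore enough to bound each derivative of $F$ in $(\sigma,\bar\sigma)$ by $\Lambda^C\prod g_j$, where the product is over the leaves $j$ for which $\sigma_j$ is differentiated. If $I_j$ misses $[0,1]$, such a derivative is zero. So we need only consider leaves with $I_j\subset(0,1)$ and $g_j<1$.

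Let $j$ be such a leaf. On $I_j$ the driver, time included, is $\sigma_ju_j+z$, where $z$ is affine in the other parameters. If $l_0$ is the level of the first site of $S$, the driver of $x$ has Lipschitz constant at most $CA2^{(1-\beta)l_0}$. Any other $u_{j'}$ that does not vanish on $I_j$ belongs to the parent of $j$ or to an earlier site. By the definition of $g_j$, the path $z$ and its derivatives in the parameters have total variation at most $CAg_j$ on $I_j$.

Apply Proposition \ref{flow}, with zero rough path, to $\sigma_ju_j+\theta z/g_j$ for $\theta\in[0,g_j]$. At $\theta=0$ the flow across $I_j$ is the identity, because $u_j$ drives a single vector field and has total increment zero. Integrating in $\theta$, we see that the true flow across $I_j$ is
\[
{\rm id}+g_j\widehat\Phi_j,
\]
where $\widehat\Phi_j$ and its derivatives are bounded by $\Lambda^C$. The parameter $\sigma_j$ appears nowhere else.

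Replace these maps by ${\rm id}+\theta_j\widehat\Phi_j$, with $\theta_j\in[0,1]$. Compose them with the flows over the remaining intervals, and then with $\varphi$. This is possible because no $I_j$ meets $\cT$. We obtain a function $\widehat F(\sigma,\bar\sigma,\theta)$ whose derivatives are bounded by $\Lambda^C$, and which equals $F$ at $\theta_j=g_j$. Any derivative involving $\sigma_j$ vanishes when $\theta_j=0$. Integrating once in each such $\theta_j$ gives the required product.
\end{proof}

We next define a random set $S$ of sites with levels above $n$. Choose its size uniformly in $\{1,\ldots,K\}$, and draw its elements one after another. For each element, first draw an independent level $l>n$ with probability proportional to $2^{-\kappa l}$. Then choose uniformly one of the following sets, and a uniform site in it:
\begin{itemize}
\item all sites of level $l$;
\item the main sites of level $l$ whose interval meets $\cT$;
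\item for each main site $j'$ already drawn, the main sites of level $l$ whose interval meets $I_{j'}$.
\end{itemize}
If a chosen set is empty, or if a site is repeated, return $S=\emptyset$. Let $\pi(S)$ be the probability of returning $S$. For $S\neq\emptyset$ it is an explicit sum over the orderings of $S$.

\begin{lemma}\label{sampler}
If $S$ has between $1$ and $K$ sites, all of level above $n$, then $\mathcal W(S)\leq C2^{-\kappa n}\pi(S)$.
\end{lemma}

\begin{proof}
We describe one way of drawing $S$. If $m_j$ is the size of the set from which $j$ is taken, then $\pi(S)\geq C^{-1}\prod_j2^{-\kappa l(j)}m_j^{-1}$. Put $a_j=g_j\varpi_j^2m_j$. It suffices to prove that $\prod_ja_j\leq C\prod_j2^{-2\kappa l(j)}$. We write $l=l(j)$ and $l'=l(j')$.
\begin{enumerate}
\item Take each minor site from its whole level. Then $a_j\leq C2^{-l}$.
\item Take each leaf without parent from its whole level. Then $a_j\leq C2^{(1-3\beta+\kappa)l}$.
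\item For each parent $j'$, take one of its leaves $j$ from its whole level. Then take $j'$ among the sites meeting $I_j$, so that $m_{j'}\leq C2^{\kappa l'}$. As $l'\leq l$,
\[
a_ja_{j'}\leq C2^{l'}2^{(\kappa-2\beta)(l+l')}\leq C2^{(\frac12-2\beta+\kappa)(l+l')}.
\]
\item Take each other leaf $j$ of $j'$ among the sites meeting $I_{j'}$. Then $m_j\leq C2^l\ell_{j'}$, so $a_j\leq C2^{(2\kappa-2\beta)l}$.
\item Take the remaining sites in decreasing order. None is a leaf, so each meets $\cT$ or the interval of a later site, which has already been drawn. Then $m_j\leq C2^{\kappa l}$, so $a_j\leq C2^{(\kappa-2\beta)l}$.
\end{enumerate}
Since $\kappa<\beta-\frac13$ and $\beta<\frac12$, each of the five exponents is at most $-2\kappa$.
\end{proof}

\subsection{Unbiased estimators and exact coins}
For a function $G$ on $\cX_n$, put $\overline G(x)=G(x)$ if $Q_l(x)\leq l$ for all $l>n$, and $\overline G(x)=0$ otherwise. We estimate $\E_n[\overline G(\xi)]$ as follows.

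Draw $S$ as above. If $S\neq\emptyset$, let $l_0$ be the level of its first site, and define a background $x$ and a weight $\varrho$.
\begin{itemize}
\item If $|S|<K$, put $x=\xi^{[n]}$ and $\varrho=1$.
\item If $|S|=K$, extend $\xi^{[n]}$ by drawing all the coefficients before the first site of $S$, and set the others to zero. Below level $l_0$, use uniform angles. In level $l_0$, use Lemma \ref{tilt}, which provides $\varrho$.
\end{itemize}
Draw also $\xi_j$ for $j\in S$. For $\sigma\in\{-1,0,1\}^S$, let $x^\sigma$ be obtained from $x$ by putting $x_j=\sigma_j\xi_j$ on $S$. With $c_{\pm1}=\frac12$ and $c_0=-1$, define
\begin{equation}\label{estim}
\Delta_S=\sum_\sigma\Big(\prod_{j\in S}c_{\sigma_j}\Big)\overline G(x^\sigma),\qquad
\widehat G=G(\xi^{[n]})+\frac{\varrho\,\Delta_S}{\pi(S)}.
\end{equation}
The last term is omitted if $S=\emptyset$.

\begin{proposition}\label{unbiased}
If $G$ satisfies {\rm(R1)} and {\rm(R2)}, then $\widehat G$ has mean $\E_n[\overline G(\xi)]$, and
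\[
|\widehat G-G(\xi^{[n]})|\leq CL2^{-\kappa n}\quad\text{surely}.
\]
\end{proposition}

\begin{proof}
\step{Step 1: the bound}
By Lemma \ref{sampler}, it suffices to show that $\varrho|\Delta_S|\leq CL\,\mathcal W(S)$.

Consider the scores on the cube over $(x,S)$. A block lying entirely before $S$ has the same scores as for $x$. For a block that straddles the first site of $S$, the $\mu_j$ are unchanged, so its scores differ from those of $x$ by at most $\sqrt K$. Any later block has at most $K$ nonzero coefficients, so its scores are at most $\sqrt K$. Recall that $2\sqrt K\leq l_0$.

If some $x^\sigma$ satisfies $Q_l\leq l$ for all $l>n$, it follows that the whole cube lies in $\cX_n$. Otherwise $\Delta_S=0$. Assume that we are in the first case.

If $Q_{l_0}(x)\leq l_0/2$, then $\overline G=G$ on the cube. So $\Delta_S$ is a mixed second difference of $G$, and (R2) gives $|\Delta_S|\leq L\,\mathcal W(S)$.

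If $Q_{l_0}(x)>l_0/2$, then $|S|=K$ and $\varrho\leq\delta_{l_0}$. Whether $\overline G(x^\sigma)$ is set to zero depends only on the $\sigma_j$ of level $l_0$. Fix these, and apply (R2) in the other variables. Since $g_j\varpi_j^2\geq4^{-l(j)}$, we get $|\Delta_S|\leq CL4^{Kl_0}\mathcal W(S)$. Finally, $4^{Kl_0}\delta_{l_0}\leq C$.

\step{Step 2: the mean}
Let $P_j$ be the operator that averages over $\xi_j$, let $O_j$ set this coefficient to zero, and put $D_j=P_j-O_j$. Consider the sites with level in $(n,l]$, and expand $\prod_jP_j=\prod_j(O_j+D_j)$. Group the terms with at least $K$ factors $D_j$ according to the set $S$ of the last $K$ of them. This gives
\[
\prod_jP_j=\sum_{|S|<K}\ \prod_{j\in S}D_j\prod_{j\notin S}O_j+\sum_{|S|=K}\ \prod_{j<\min S}P_j\prod_{j\in S}D_j\prod_{\substack{j>\min S\\ j\notin S}}O_j.
\]
Apply this identity to $\overline G$. The empty set gives $G(\xi^{[n]})$. Since the $\xi_j$ are symmetric, the term indexed by $S\neq\emptyset$ is the mean of $\varrho\Delta_S$ for this fixed $S$.

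Now let $l\to\infty$. The left side is $\E_n[\overline G(\xi^{[l]})]$, which tends to $\E_n[\overline G(\xi)]$ by (R1) and bounded convergence. By Step 1 the right side converges absolutely, and its limit is the mean of $\widehat G$.
\end{proof}

The background is needed only up to the \emph{smallest} of $K$ independent geometric levels. This is why a large $K$ gives a light tail for the cost.

To flip a coin, we also need a nonnegative estimator. Proposition \ref{unbiased} provides one wherever the functional is not too small. If the functional is a high power, the remaining region is rarely examined.

\begin{proposition}\label{coin}
Let $\psi:\cX_{n_0}\to[0,1]$ be $L$-regular, with $L\geq\Lambda$. One can generate an event of probability
\[
\tfrac12\,\E_{n_0}\big[\psi(\xi)^M;\ Q_l(\xi)\leq l\text{ for all }l>n_0\big]
\]
at a cost $T$ such that $\E[T^r]\leq(L2^{n_0})^C$.
\end{proposition}

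\begin{proof}
\step{Step 1: a nonnegative estimator}
Draw the levels above $n_0$ in succession. If $Q_l>l$ for one of them, stop and put $\widehat W=0$. Let $n_1=n_0+\lceil C\log_2L\rceil$ with $C$ large. At each level $n\geq n_1$, use (R1) and (R3) to compute $\psi_n\in[0,1]$ such that
\[
|\psi-\psi_n|\leq2^{-2\eta n}\quad\text{on }\cX_n.
\]
Let $\nu$ be the first $n\geq n_1$ with $\psi_n\geq2^{-\eta n}$. If the procedure never stops, then $\psi(\xi)=0$, and we put $\widehat W=0$.

If $\nu=n$, put $G=(\psi/\psi_n)^M$ on $\cX_n$. By the choice of $n_1$, $G$ takes values in $[\frac12,\frac32]$. By the chain rule and \eqref{subm}, it satisfies (R1) and (R2) with constant
\[
C(L2^{\eta n})^{2K}\leq CL^{2K}2^{\kappa n/2}.
\]
The correction in \eqref{estim} is then at most $CL^{2K}2^{-\kappa n/2}\leq\frac12$. So $\widehat G\in[0,2]$. Put $\widehat W=\psi_n^M\widehat G$.

Conditioning at the stopping level $\nu$ and using Proposition \ref{unbiased}, we see that $\widehat W/2\in[0,1]$ has the required mean. Our event is $\{2U<\widehat W\}$, where $U$ is an independent uniform variable on $[0,1]$.

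\step{Step 2: deciding the event}
Draw $U$ first. If $\nu>n\geq n_1$, then $\psi\leq2\cdot2^{-\eta n}$ on $\cX_n$. Hence $\widehat W/2\leq(3\cdot2^{-\eta n})^M$, whatever happens later. We stop, with a negative answer, as soon as $U$ exceeds this bound. So level $n+1$ is reached with probability at most $C2^{-\eta Mn}$.

If level $\nu$ is reached, we compute $\widehat W$ with accuracies $\frac12,\frac14,\ldots$ until the comparison with $2U$ is decided. The last accuracy is of the order of $\delta=|2U-\widehat W|$.

\step{Step 3: the cost}
Let $T_n$ be the cost incurred at level $n\geq n_1$ when the early stopping rule of Step 2 is ignored. On $\{\nu\neq n\}$ it is at most $L^C2^{(C_0+1)n}$.

On $\{\nu=n\}$, let $\bar l_0$ be the smallest level in $S$ if $|S|=K$, and $n$ otherwise. Let $l_1$ be the largest level in $S$, or $n$ if $S=\emptyset$. For $S\neq\emptyset$ we have $\pi(S)\geq C^{-1}2^{-2Kl_1}$. So it suffices to evaluate $\psi$ at $3^K+1$ points, within $C^{-1}2^{-(2K+1)l_1}\delta$. By (R3),
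\[
T_n\leq L^C\,2^{C_0\bar l_0}\,2^{4K\eta l_1}\,\delta^{-\eta}.
\]
Since $2r\eta<1$, the mean of $\delta^{-2r\eta}$ over $U$ is at most $C$. Moreover,
\[
\P(\bar l_0>n+k)\leq2^{-\kappa Kk},\qquad\P(l_1>n+k)\leq K2^{-\kappa k}.
\]
By \eqref{param} and the Cauchy--Schwarz inequality, $\|T_n\|_{2r}\leq L^C2^{(C_0+1)n}$.

The levels up to $n_1$ therefore contribute at most $(L2^{n_0})^C$ to $\|T\|_r$. By H\"older's inequality, a level $n>n_1$ contributes at most
\[
L^C2^{(C_0+1)n}2^{-\eta Mn/(2r)}.
\]
This is summable by the choice of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}

For $N\geq l_*$, let $E_N$ be the event that $Q_l(\xi)\leq l$ for all $l>N$, and that either $N=l_*$ or $Q_N(\xi)>N$. By Lemma \ref{tilt}, these events form a partition up to a null set, and $\P(E_N)\leq\delta_N$ for $N>l_*$. On $E_N$ we have $F(\xi)=X$.

Define $\Lambda$ on $E_N$ with this value of $N$. The path $\bZ(\xi)$ is the translate of $\bB$ by $-h(\xi)$, so $\cV(\bZ(\xi))\leq C(\cV(\bB)+A)$. By \eqref{cll} and Lemmas \ref{radii} and \ref{size}, $\Lambda$ has moments of all orders.

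\step{Step 1: a partition of unity}
List the sets of $m$ spare sites by increasing maximal level. Let $J_1,J_2,\ldots$ run through this list in the pattern $1;1,2;1,2,3;\ldots$. The levels in $J_\alpha$ are at most $C\log(2\alpha)$. Put
\[
d_\alpha=\det\big(\partial F/\partial\Theta_j\big)_{j\in J_\alpha},\qquad\alpha^*=\inf\{\alpha:\ \alpha|d_\alpha|\geq4\}.
\]
We claim that $\alpha^*$ has moments of all orders.

We have $\Gamma=\sum_\lambda X_\lambda X_\lambda^{\top}$, where $X_\lambda=\int_0^1D_tX\,df_\lambda(t)$. Suppose that $(\lambda,0)$ is a main site of level $l$. On each interval between consecutive points of $\cT$, subtract from $DX$ its value at the point nearest to the center of the site. This gives
\[
|X_\lambda|\leq C\|DX\|_\gamma\,2^{-Hl}\Big(2^{-\gamma l}+\sum_{\tau\in\cT}|\Psi(2^l\tau-k)|\Big).
\]
With \eqref{minor}, this shows that the levels above $n$ contribute at most $C\|DX\|_\gamma^22^{-n/3}$ to the trace of $\Gamma$.

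Let $n$ be the first level for which the truncated sum is at least $\Gamma/2$. By nondegeneracy, $2^n$ has moments of all orders. The Cauchy--Binet formula provides $\lambda_1,\ldots,\lambda_m$, of levels at most $n$, such that
\[
|\det(X_{\lambda_1},\ldots,X_{\lambda_m})|\geq C^{-1}2^{-mn/2}(\det\Gamma)^{1/2}.
\]
Let $c_i$ be the first $c\geq1$ such that $|R_j\sin\Theta_j|\geq1$ for $j=(\lambda_i,c)$. These sine variables are independent of $B$, so each $c_i$ is geometric.

For $j=(\lambda,c)$ we have $\partial F/\partial\Theta_j=-b_jR_j\sin\Theta_j\,X_\lambda$. Put $D=2^n\max_ic_i$. The set $\{(\lambda_i,c_i)\}_{i\leq m}$ has rank at most $CD^C$ in our list. Its determinant is at least $C^{-1}D^{-C}(\det\Gamma)^{1/2}$ in absolute value. Thus $\alpha^*\leq C(D+1/\det\Gamma)^C$, which proves the claim. The same argument gives $\alpha^*<\infty$ a.s.\ when we only know that $\det\Gamma>0$ a.s.

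Let $\theta:\R\to[0,1]$ be the usual cutoff built from $\exp(-1/t)$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Both $\theta^{1/M}$ and $(1-\theta)^{1/M}$ are smooth. Put
\[
\chi_\alpha=\theta(\alpha d_\alpha)\prod_{\alpha'<\alpha}\big(1-\theta(\alpha'd_{\alpha'})\big),\qquad\zeta(z)=\prod_{i=1}^m\big(1-\theta(2z_i)\big).
\]
Then $\sum_\alpha\chi_\alpha\leq1$ always, with equality a.s. The function $\zeta$ is supported in $[-1,1]^m$.

\step{Step 2: change of variables}
Let $\varepsilon_\alpha=(\alpha\Lambda)^{-C}$. For given $\alpha$ and $z\in[-3,3]^m$, a superscript $z$ means that $\varepsilon_\alpha z$ has been added to the angles in $J_\alpha$. By Proposition \ref{Freg}, for $C$ large we have on all of $\cX$
\begin{equation}\label{osc}
|\chi_\alpha^z-\chi_\alpha|\leq\alpha^{-2},\qquad\alpha|d_{\alpha'}^z-d_{\alpha'}|\leq\tfrac14\quad(\alpha'\leq\alpha).
\end{equation}
Put $n_\alpha=\lceil C\log_2(\alpha\Lambda)\rceil$, with a larger constant. By (R1) and (R3), the levels up to $n_\alpha$ allow us to compute a number $\widetilde\chi_\alpha\geq0$, a vector $\widetilde F_\alpha$ and a matrix $P_\alpha$ such that, on all of $\cX_{n_\alpha}$,
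\begin{equation}\label{approx}
\begin{gathered}
|\widetilde\chi_\alpha-\chi_\alpha|\leq\alpha^{-2},\qquad|\widetilde F_\alpha-F|\leq\varepsilon_\alpha^2,\\
\big|P_\alpha-(\partial F/\partial\Theta_j)_{j\in J_\alpha}\big|\leq\varepsilon_\alpha,\qquad\alpha|\det P_\alpha-d_\alpha|\leq\tfrac14.
\end{gathered}
\end{equation}

If $\alpha|\det P_\alpha|<\frac12$, then $\chi_\alpha^z=0$ for all $z$, and we put $w_\alpha=0$. Otherwise $|P_\alpha^{-1}|\leq\alpha\Lambda^C$. If the exponent in $\varepsilon_\alpha$ is large enough, the map
\[
\Xi(z)=(\varepsilon_\alpha P_\alpha)^{-1}(F^z-\widetilde F_\alpha)
\]
is within $1/(4m)$ of the identity in $\mathcal C^1([-3,3]^m)$. So it is injective, $\det D\Xi\geq\frac12$, and it maps $[-1,1]^m$ into $[-2,2]^m$. For $v\in[-2,2]^m$, the contraction $z\mapsto v+z-\Xi(z)$ has a fixed point $z=\Xi^{-1}(v)$. Put
\[
w_\alpha(v)=\frac{\zeta(z)\,\chi_\alpha^z}{\det D\Xi(z)},\qquad z=\Xi^{-1}(v).
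\]
In both cases, for every bounded measurable $f$,
\begin{equation}\label{cov}
\int\zeta(z)\,\chi_\alpha^z\,f(F^z)\,dz=\int_{[-2,2]^m}w_\alpha(v)\,f(\widetilde F_\alpha+\varepsilon_\alpha P_\alpha v)\,dv .
\end{equation}
On the right side, the argument of $f$ is a computed quantity. The levels not yet drawn enter only through $w_\alpha$.

Let $p_\alpha=(\widetilde\chi_\alpha+2\alpha^{-2})/6$. By \eqref{osc} and \eqref{approx}, $w_\alpha\leq12p_\alpha$. We claim that, for fixed $v$ and any $n\geq n_\alpha$, the function
\begin{equation}\label{defpsi}
\psi=\big(w_\alpha(v)/(12p_\alpha)\big)^{1/M}
\end{equation}
is $(\alpha\Lambda)^C$-regular on $\cX_n$.

Indeed, by Proposition \ref{Freg}, the functions $\Xi(z)$ and $d_{\alpha'}^z$ for $\alpha'\leq\alpha$ satisfy (R1) and (R2) with constant $(\alpha\Lambda)^C$, and so do their derivatives in $z$ up to any fixed order. The fixed point $z$ inherits (R1) from the contraction property. To obtain (R2) for $z$, differentiate the identity $\Xi(z)=v$ in $s$ and argue by induction on $|b|$, using \eqref{subm} and $|D\Xi^{-1}|\leq2$. Now $\psi$ is the product of $(12p_\alpha)^{-1/M}\leq\alpha^2$ and of the smooth $M$-th roots of the other factors. All of these roots except that of the Jacobian are bounded by $1$. The chain rule and \eqref{subm} give (R1) and (R2) for $\psi$. For (R3), compute $z$ by $O(\log(\alpha\Lambda/\delta))$ iterations of the contraction, and use Lemma \ref{ode} with a small $\eta'$.

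\step{Step 3: the algorithm}
The algorithm repeats independent trials until one succeeds. Let $(\pi_N)_{N\geq l_*}$ be the probability distribution defined by
\[
\sum_{N>l}\pi_N=\tfrac12\exp\big(-(l^2-l_*^2)/16\big),\qquad l\geq l_*.
\]
Then $\pi_{l_*}=\frac12$, and $2\pi_N\geq\exp(-N^2/16)\geq\delta_N$ for $N>l_*$. A trial runs as follows.
\begin{enumerate}
\item[(a)] Generate $A$ by Lemma \ref{radii}. The radii are drawn when needed.
\item[(b)] Draw $N$ from $(\pi_N)$. If $N=l_*$, draw uniform angles up to level $N$. If $N>l_*$, draw uniform angles below level $N$, draw level $N$ by Lemma \ref{tilt}, and continue with probability $\varrho\,\mathbf 1_{\{Q_N>N\}}/(2\pi_N)$; otherwise the trial fails.
\item[(c)] From now on, new levels are drawn with uniform angles, and the trial fails if one of them has $Q_l>l$. Draw the levels up to $N_1$ and compute $\Lambda$.
\item[(d)] For $\alpha=1,2,\ldots$, draw the levels up to $n_\alpha$ and compute the quantities in \eqref{approx}. Stop at the first index $\widetilde\alpha$ such that $\widetilde\alpha|\det P_{\widetilde\alpha}|\geq3$.
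\item[(e)] Choose $\alpha\leq\widetilde\alpha$ with probability $p_\alpha$, and fail with the remaining probability. Draw $v$ uniformly in $[-2,2]^m$.
\item[(f)] Apply Proposition \ref{coin} to \eqref{defpsi}, with $n_0=n_{\widetilde\alpha}$. If its event occurs, the trial succeeds and outputs $\widetilde F_\alpha+\varepsilon_\alpha P_\alpha v$. Otherwise it fails.
\end{enumerate}
Item (e) makes sense: evaluating \eqref{approx} at $\xi^{[n_{\widetilde\alpha}]}$ gives $6\sum_\alpha p_\alpha\leq1+3\sum_\alpha\alpha^{-2}<6$.

\step{Step 4: exactness}
The trials that pass (b) with a given $N$ have the law $\frac12\P$, restricted to $\{Q_N>N\}$ if $N>l_*$. The level $n_{\widetilde\alpha}$ is a stopping level. By Proposition \ref{coin} and \eqref{cov},
\[
\E[f(\text{output});\text{success}]=\frac{4^{-m}}{48}\sum_N\E\Big[\mathbf 1_{E_N}\sum_{\alpha\leq\widetilde\alpha}\int\zeta(z)\,\chi_\alpha^z\,f(F^z)\,dz\Big].
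\]
For $\alpha>\widetilde\alpha$, \eqref{osc} and \eqref{approx} give $\widetilde\alpha|d_{\widetilde\alpha}^z|\geq2$, and hence $\chi_\alpha^z=0$. So the inner sum can be extended to all $\alpha$.

The event $E_N$ and the number $\varepsilon_\alpha$ depend only on the radii and the main angles. Given these, the spare angles are independent and uniform, so shifting them does not change their law. We may therefore remove the superscript $z$. Since $\sum_\alpha\chi_\alpha=1$ a.s.,
\[
\E[f(\text{output});\text{success}]=c_m\,\E[f(X)],\qquad c_m=\frac{4^{-m}}{48}\int\zeta(z)\,dz>0.
\]
Thus a trial succeeds with probability $c_m$, and the output of a successful trial has the law of $X$.

\step{Step 5: running time}
Items (a) and (b) have costs with moments of all orders. Let $\bar n$ be the last level drawn in (b)--(d). By Proposition \ref{coin}, the cost of (c)--(f) has an $r$-th moment at most $2^{C\bar n}$, conditionally on the draws made in (a)--(d). It remains to show that $2^{\bar n}$ has moments of all orders.

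Fix $l\geq N$. Whether (c) or (d) asks for level $l+1$ is determined by the radii and the levels up to $l$. Given these, $Q_{l'}\leq l'$ holds for all $l'>l$ with probability at least $\frac12$. On $E_N$ we have $\widetilde\alpha\leq\alpha^*$. Consequently
\[
\P(\bar n>l)\leq\sum_{N>l}\pi_N+\sum_N\P(E_N,\ n_{\alpha^*}>l)\leq\sum_{N>l}\pi_N+\P\big((\alpha^*\Lambda)^C>2^l\big).
\]
Since $\alpha^*$ and $\Lambda$ have moments of all orders, this decays faster than any power of $2^{-l}$. So the cost $T_1$ of one trial satisfies $\E[T_1^r]<\infty$. By independence of the trials and Minkowski's inequality,
\[
\|T\|_r\leq\|T_1\|_r\sum_{k\geq0}(1-c_m)^{k/r}<\infty.
\]

If we only assume $\det\Gamma>0$ a.s., then $\alpha^*<\infty$ a.s. Each trial still ends almost surely, and Step 4 is unchanged. This completes the proof of Theorem \ref{main}. \qed

\end{document}
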